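\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lv}{\mathcal{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{Constructive description of H\"older-like classes on arcs and compact sets in $\C^N$ by means of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the H\"older-like classes on any chord-arc curve in $\C^N$ by the rate of approximation by holomorphic polynomials whose gradients are controlled in shrinking neighborhoods of the curve. For such curves this gives a power rate in the Wermer--Stolzenberg--Alexander approximation theorem. We also characterize all compact sets in $\C^N$ on which the description holds, and show that it can fail on quasi-arcs.
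\end{abstract}

\begin{keyword}
Constructive description \sep H\"older classes \sep Chord-arc curves \sep Polynomial convexity \sep Porosity
\MSC[2020] 32E30 \sep 41A17 \sep 41A27 \sep 32U35
\end{keyword}

\end{frontmatter}

\section{Introduction}

D.~Jackson and S.~N.~Bernstein showed that the smoothness of a periodic function can be read off from the rate of its approximation by trigonometric polynomials. For algebraic polynomials on a Jordan region in the plane, the corresponding theory was built by V.~K.~Dzyadyk and his successors. Its scale is the distance to a level line of the Green function. The theory was carried from piecewise smooth boundaries to chord-arc ones and then, by V.~I.~Belyi, to quasiconformal ones \cite{ABD,DS}. On an arc this scale does not suffice. V.~V.~Andrievskii described the H\"older classes on plane arcs by combining uniform approximation on the arc with a bound for the derivatives of the polynomials near it (see the account in \cite[\S1]{AS}).

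T.~A.~Alexeeva and N.~A.~Shirokov \cite{AS} observed that the use of conformal mappings confines these results to the plane, and raised the same problems for curves in $\mathbb R^N$ and $\C^N$. They treated chord-arc curves in $\mathbb R^3$, using functions harmonic in shrinking neighborhoods of the curve. Their theorem has since been extended to certain sets of codimension two \cite{Pav}, to all porous sets \cite{SV}, and to elliptic equations and higher smoothness \cite{RS}. These papers deal with the real problem, and their approximating functions are not polynomials.

In $\C^N$ even the possibility of approximation is a delicate matter. J.~Wermer \cite{W55} found an arc in $\C^3$ on which the holomorphic polynomials are not dense in the continuous functions. They are dense on every rectifiable arc, by the work of Wermer \cite{W58}, E.~Bishop, G.~Stolzenberg \cite{Stol} and H.~Alexander \cite{Al}, but the proofs give no rate. The $\bar\partial$-methods of \cite{HW,Be} are designed for totally real sets with some smoothness. Other quantitative results, such as \cite{BE} in the plane and \cite{BEG} in $\C^N$, assume a lower bound for the extremal function of the set, known as the \L ojasiewicz--Siciak inequality. To our knowledge, neither this inequality nor a rate of approximation was known for chord-arc curves in $\C^N$, $N\ge2$.

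Here we solve the problem for chord-arc curves in $\C^N$, with holomorphic polynomials as the approximating functions and with an arbitrary modulus of continuity. The degree is bounded by a power of the size of the neighborhood, with an exponent that depends only on the chord-arc constant. More generally, we determine all compact sets in $\C^N$ that admit such a description with a given exponent. Besides a lower bound for the extremal function, the answer involves a single geometric condition, porosity on complex lines. Finally, we show that the passage from chord-arc curves to quasi-arcs, which is possible in the plane, is impossible in $\C^N$.

The four theorems are stated at the beginning of Section~2. We prove Theorem~4 in Section~2.1 and Theorem~3 in Section~2.2. The proof of Theorem~1 occupies Sections~2.3 and~2.4, and Theorem~2 is proved in Section~2.5.

\section{Main results}

Let $B_r(z)$ be the open ball with center $z$ and radius $r$. For a non-empty compact set $K\subset\C^N$ we write
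\[
d(z)=\dist(z,K),\qquad K_\delta=\{z:\ d(z)\le\delta\}.
\]
The same subscript denotes closed neighborhoods of other sets. A modulus of continuity is a continuous, nondecreasing, subadditive function $\omega$ on $[0,\infty)$ that vanishes only at $0$. The class $H^\omega(K)$ consists of the functions $f:K\to\C$ with
\[
[f]=\sup_{x\ne y}\frac{|f(x)-f(y)|}{\omega(|x-y|)}<\infty .
\]
For $\omega(t)=t^\alpha$ we write $H^\alpha(K)$ and $[f]_\alpha$. All polynomials are holomorphic. The letters $C$ and $c$ stand for positive constants, which may depend on $K$ and may change from line to line.

A non-closed Jordan curve $L$ is a chord-arc curve with constant $\Lambda$ if the length of each subarc is at most $\Lambda$ times the distance between its endpoints.

\begin{thm}
Let $K=L\subset\C^N$ be a chord-arc curve with constant $\Lambda$. There are $\beta>0$, depending only on $\Lambda$, and $C=C(L)$ with the following property. For every modulus of continuity $\omega$, every $f\in H^\omega(K)$ and every $\delta\in(0,1]$ there is a polynomial $P_\delta$ such that
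\begin{align}
|f(x)-P_\delta(x)|&\le C[f]\,\omega(\delta),\qquad x\in K,\tag{1}\\
|\nabla P_\delta(z)|&\le C[f]\,\frac{\omega(\delta)}{\delta},\qquad z\in K_\delta,\tag{2}\\
\deg P_\delta&\le C\delta^{-\beta}.\tag{3}
\end{align}
One can take $\beta=1+O((\Lambda-1)^{1/3})$ as $\Lambda\to1$. If the unit tangent of $L$ is H\"older continuous, one can take $\beta=1$.
\end{thm}

In particular, the distance from $f$ to the polynomials of degree at most $n$ is $O(\omega(n^{-1/\beta}))$. On curves with H\"older continuous tangent this is Jackson's rate $\omega(1/n)$.

The converse theorem holds on every compact set. Suppose that (1) and (2) hold for all $\delta\in(0,1]$ with some constant $C_f$ in place of $C[f]$. If $x,y\in K$ and $\delta=|x-y|\le1$, then the segment $[x,y]$ lies in $K_\delta$, so $|f(x)-f(y)|\le3C_f\omega(\delta)$. Since $f$ is bounded, $f\in H^\omega(K)$. Thus (1)--(3) is a constructive description of $H^\omega(L)$.

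An arc is a quasi-arc if the diameter of each subarc is at most a constant times the distance between its endpoints. A compact set $E$ is polynomially convex if it coincides with its hull
\[
\widehat E=\{z:\ |p(z)|\le\max_E|p|\ \text{for all polynomials }p\}.
\]
The next theorem shows that Theorem~1 does not extend to quasi-arcs in any form.

\begin{thm}
For some $N$ there is a quasi-arc in $\C^N$ that is not polynomially convex. On this arc one of the functions $\bar z_1,\dots,\bar z_N$ is not a uniform limit of polynomials.
\end{thm}

We deduce Theorem~1 from a criterion for arbitrary compact sets. The role of the Green function is played by the Siciak--Zakharyuta function
\[
V_E(z)=\sup\{u(z):\ u\text{ plurisubharmonic},\ u\le\log(2+|\cdot|)+\mathrm{const},\ u|_E\le0\}.
\]
We use the following facts \cite[\S5.1]{Kl}. For compact $E$, the function $V_E$ is the supremum of $(\deg p)^{-1}\log|p|$ over the non-constant polynomials with $|p|\le1$ on $E$, and $\widehat E=\{V_E=0\}$. For $E=K_\delta$ it is continuous and plurisubharmonic, and $V_E-\log|z|$ is bounded near infinity.

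A disc will mean a set $\{a+\zeta e:\ \zeta\in\C,\ |\zeta|\le r\}$ with $a,e\in\C^N$ and $|e|=1$. We call $K$ \emph{porous on complex lines}, with constant $\nu>0$, if every disc of radius $r\le1$ contains a point $z$ with $d(z)\ge\nu r$. The analogous condition for real lines appears in A.~Cohen's work on the fractal uncertainty principle \cite{Co}.

\begin{thm}
For a compact set $K\subset\C^N$ and $\beta>0$ the following are equivalent.
\begin{itemize}
\item[(a)] There is $C$ such that, for all $\omega$, all $f\in H^\omega(K)$ and all $\delta\in(0,1]$, some polynomial satisfies (1)--(3).
\item[(b)] For some $\alpha\in(0,1]$, every $f\in H^\alpha(K)$ admits polynomials $P_\delta$, $0<\delta\le1$, satisfying (1)--(3) with $\omega(t)=t^\alpha$ and with $C$ depending on $f$.
\item[(c)] $K$ is porous on complex lines, and there are $A>1$ and $c>0$ such that
\begin{equation}
V_{K_\delta}(z)\ge c\,\delta^\beta\qquad\text{whenever }0<\delta\le1,\ d(z)\ge A\delta.\tag{4}
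\end{equation}
\end{itemize}
The equivalence remains true if (3) is omitted and (4) is replaced by the inclusion $\widehat{K_\delta}\subset K_{A\delta}$, $0<\delta\le1$.
\end{thm}

The two conditions in (c) are independent, as a disc and a circle in $\C$ show. Since $V_L\ge V_{L_\delta}$, Theorems~1 and~3 also give the \L ojasiewicz--Siciak inequality $V_L\ge c\,d^\beta$ near every chord-arc curve.

For large $\Lambda$ our exponent $\beta$ comes from a compactness argument and is not explicit. It must depend on $\Lambda$, even for $N=1$. Indeed, let $L$ be the chord-arc spiral $\{0\}\cup\{e^{(1+i\theta)s}:s\le0\}$. The function $z^{(1-i\theta)/2}$ maps the complement of the complete spiral onto a half-plane. By reflection, $V_L(z)=O(|z|^{(1+\theta^2)/2})$ near $0$, and so (4) forces $\beta\ge(1+\theta^2)/2$.

Porosity enters through the following theorem. We write $\Lv\varphi$ for the matrix $(\partial^2\varphi/\partial z_j\partial\bar z_k)$. The inequality $\Lv\varphi\ge h$ means that $\Lv\varphi-hI$ is positive semidefinite, in the sense of distributions if $\varphi$ is not smooth.

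\begin{thm}
Let $K$ be porous on complex lines. There is $C_0$ such that for every $r>0$ some real function $\varphi_r\in C^\infty(\C^N)$ satisfies
\begin{equation}
0\le\varphi_r\le C_0,\qquad \Lv\varphi_r\ge r^{-2}\qquad\text{on }K_r.\tag{5}
\end{equation}
\end{thm}

This is a scale-invariant form of D.~Catlin's property (P), or $B$-regularity in the sense of N.~Sibony \cite{Ca,Si}. We obtain it by duality and by passing to a tangent measure in the sense of D.~Preiss (see \cite[Ch.~14]{Ma}).

\subsection{Proof of Theorem 4}

\emph{Step 1.} Let $E$ be a compact set that is porous on complex lines, and let $M>0$. We claim that there is a real $\varphi\in C^\infty(\C^N)$ with
\begin{equation}
|\varphi|<1,\qquad \Lv\varphi>M\qquad\text{on }E.\tag{6}
\end{equation}
Suppose there is none. Consider the space of pairs $(g,G)$ of continuous functions on $E$, where $g$ is real and $G$ takes values in the Hermitian matrices. The subspace of pairs $(\varphi,\Lv\varphi)$ misses the open convex set $\{|g|<1,\ G>M\}$. By the Hahn--Banach theorem, some functional
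\[
(g,G)\mapsto\int\tr(G\,dT)-\int g\,d\sigma
\]
vanishes on the subspace and is positive on the convex set. Here $\sigma$ is a finite real measure and $T$ is a finite Hermitian matrix measure on $E$. The convex set contains $(0,(M+1)I)$ and is stable under adding positive semidefinite functions to $G$. Hence $T\ge0$ and $T\ne0$. Write $T=H\mu$, where $\mu=\tr T$, $H\ge0$ and $\tr H=1$. Then
\begin{equation}
\int\tr(H\Lv\varphi)\,d\mu=\int\varphi\,d\sigma\qquad\text{for all smooth }\varphi.\tag{7}
\end{equation}

By the differentiation theorems for measures \cite[Ch.~2]{Ma}, $\mu$-almost every point $x$ has the following properties as $r\to0$:
\begin{equation}
\begin{gathered}
\int_{B_r(x)}|H-H(x)|\,d\mu=o\big(\mu(B_r(x))\big),\\
|\sigma|(B_r(x))+r^{2N}=O\big(\mu(B_r(x))\big).
\end{gathered}\tag{8}
\end{equation}
Fix such a point. There are $r_i\to0$ with
\[
\mu(B_{4r_i}(x))\le4^{2N+1}\mu(B_{r_i}(x)),
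\]
since otherwise $\mu(B_r(x))=O(r^{2N+1})$, contrary to (8). Let $\mu_i$ be the image of $\mu/\mu(B_{r_i}(x))$ under $z\mapsto(z-x)/r_i$. After passing to a subsequence, the $\mu_i$ converge weakly in $B_4(0)$ to a measure $\mu_\infty$ with $\mu_\infty(\overline B_1(0))\ge1$.

Take $\psi\in C_0^\infty(B_4(0))$, put $\varphi(z)=\psi((z-x)/r_i)$ in (7), and multiply by $r_i^2/\mu(B_{r_i}(x))$. By (8), the right-hand side tends to $0$, and in the limit we get
\[
\int\tr\big(H(x)\Lv\psi\big)\,d\mu_\infty=0.
\]
In suitable unitary coordinates this says that
\[
\sum_{j=1}^k h_j\,\frac{\partial^2\mu_\infty}{\partial z_j\partial\bar z_j}=0\quad\text{in }B_4(0),\qquad k\ge1,\quad h_j>0.
\]

Choose $a\in\supp\mu_\infty$ with $|a|\le1$. Convolve $\mu_\infty$ with a smooth nonnegative kernel that is positive at $0$ and supported in $B_\varepsilon(0)$, $\varepsilon<1$. The result is a nonnegative smooth solution of the same equation in $B_3(0)$, and it is positive at $a$. The equation is elliptic on the slice $(a+\C^k\times\{0\})\cap B_3(0)$. By the strong minimum principle, the convolution is positive on this slice. Letting $\varepsilon\to0$, we see that $\supp\mu_\infty$ contains a disc $\Delta$ of radius $1$ centered at $a$.

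The distance to $(E-x)/r_i$ tends to $0$ at every point of $\supp\mu_\infty$. These distance functions are $1$-Lipschitz, so they tend to $0$ uniformly on $\Delta$. Thus the discs $x+r_i\Delta$ contradict the porosity of $E$, and (6) is proved.

\emph{Step 2.} Let $\nu$ be the porosity constant of $K$. The non-empty compact subsets of $\overline B_3(0)$ that are porous on complex lines with constant $\nu$ form a family $\mathcal E$, which is compact in the Hausdorff metric. A function satisfying (6) on $E$ also satisfies it on a neighborhood of $E$. Passing to a finite subcover of $\mathcal E$, we find $\eta=\eta(M,\nu,N)\in(0,1/2)$ such that for every $E\in\mathcal E$ some function satisfies (6) on $E_\eta$.

\emph{Step 3.} Fix a smooth function $\chi$, $0\le\chi\le1$, that equals $1$ on $\overline B_1(0)$ and is supported in $B_2(0)$. For a unit vector $\xi$ put $\partial_\xi=\sum\xi_j\,\partial/\partial z_j$, and let $\Lv\varphi(\xi)$ be the value of the Hermitian form. We have
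\[
e^{-\varphi}\Lv(\chi^2e^\varphi)(\xi)=\chi^2\Lv\varphi(\xi)+|\chi\,\partial_\xi\varphi+2\,\partial_\xi\chi|^2-4|\partial_\xi\chi|^2+\Lv(\chi^2)(\xi).
\]
Hence, wherever the inequalities in (6) hold,
\begin{equation}
\Lv(\chi^2e^\varphi)\ge M\chi^2/e-C_1,\qquad C_1=C_1(N).\tag{9}
\end{equation}
Let $n_0=n_0(N)$ bound the number of $\frac12$-separated points in a ball of radius $2$. Take $M=e(1+n_0C_1)$ and the corresponding $\eta$.

Suppose that $r\le\eta$, and put $\rho=r/\eta$. Let $\{x_j\}$ be a maximal $\rho/2$-separated subset of $K$. The sets $E^j=\rho^{-1}(K-x_j)\cap\overline B_3(0)$ belong to $\mathcal E$. Let $\psi_j$ be the functions that Step~2 assigns to them, and put
\[
\varphi_r(z)=\eta^{-2}\sum_j\big(\chi^2e^{\psi_j}\big)\Big(\frac{z-x_j}\rho\Big).
\]
Let $z\in K_r$. At most $n_0$ of the points $(z-x_j)/\rho$ lie in $B_2(0)$, and each of those lies in $(E^j)_\eta$. At least one of them lies in $\overline B_1(0)$. Therefore $0\le\varphi_r(z)\le en_0\eta^{-2}$, and (9) gives $\Lv\varphi_r(z)\ge\eta^{-2}\rho^{-2}=r^{-2}$.

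For $r>\eta$ we take $\varphi_r(z)=|z-x_0|^2/r^2$ with $x_0\in K$. This completes the proof of Theorem~4.

\subsection{Proof of Theorem 3}

Clearly (a) implies (b). We prove the other two implications for both versions of the theorem at once.

\medskip\noindent\textbf{(c) implies (a).}
The polynomial $P_\delta$ will be a weighted Bergman projection of a smoothed extension of $f$. For $0<r\le1$ put
\[
m(r)=\min_{d(z)\ge Ar}V_{K_r}(z),\qquad v_r=V_{K_r}/m(r).
\]
Under (4) we have $m(r)\ge cr^\beta$. In the version without (3) we have $m(r)>0$ after doubling $A$. Thus $v_r\ge0$ everywhere, $v_r=0$ on $K_r$, and $v_r\ge1$ where $d\ge Ar$.

If $\delta>1/(16A)$, a constant polynomial equal to a value of $f$ satisfies (1)--(3). So we assume that $\delta\le1/(16A)$. Fix $R\ge1$ with $K_1\subset B_R(0)$.

\emph{The weight.} Using Theorem~4, define
\[
G_r=\begin{cases}\max(\varphi_{2Ar},\,C_0v_r)&\text{where }d<2Ar,\\ C_0v_r&\text{where }d>Ar.\end{cases}
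\]
The two definitions agree on the overlap. So $G_r$ is nonnegative, continuous and plurisubharmonic on $\C^N$, and it equals $\varphi_{2Ar}$ on $K_r$. Next put
\[
H_r=\max\big(G_r+C_0v_{r/(4A)}-C_0,\ 0\big).
\]
This function is plurisubharmonic and vanishes on $K_{r/(4A)}$. Where $d\ge r/4$, the first entry of the maximum is nonnegative. Hence $\Lv H_r\ge(2Ar)^{-2}$ where $r/4<d<r$.

Let $r_k=2^k\cdot16A\delta$, and let $l$ be the largest index with $r_l\le1$. The function
\[
W_0=G_{r_0}+\sum_{k=1}^lH_{r_k}
\]
is nonnegative and plurisubharmonic. It satisfies $W_0\le C_0$ on $K_{4\delta}$, and $\Lv W_0\ge c(\delta+d)^{-2}$ where $d<1/2$. Let $W_1$ be its convolution with a smooth probability density supported in $B_\delta(0)$. Put
\[
W=M\big(W_1+\log(1+|z|^2)\big),
\]
where the constant $M$ will be chosen below, independently of $\delta$ and $f$. The function $W$ is smooth, nonnegative and strictly plurisubharmonic, and
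\begin{equation}
W\le CM\ \text{ on }K_{3\delta},\qquad \Lv W\ge cM(\delta+d)^{-2}\ \text{ on }\overline B_{5R}(0).\tag{10}
\end{equation}
The second inequality comes from $W_1$ where $d\le1/4$, and from $\log(1+|z|^2)$ elsewhere. Moreover, $W\le n\log(2+|z|)+\mathrm{const}$, where
\begin{equation}
n=CM\Big(1+\sum_{k=0}^l\Big(\frac1{m(r_k)}+\frac1{m(r_k/(4A))}\Big)\Big).\tag{11}
\end{equation}
Under (4) the sum is dominated by a geometric series, and $n\le CM\delta^{-\beta}$.

\emph{The polynomial.} We may assume that $[f]=1$ and that $f$ vanishes at some point of $K$. Extend the real and imaginary parts of $f$ to $\C^N$ by the formula $\inf_{x\in K}(g(x)+\omega(|z-x|))$. Mollify the extension at scale $\delta$, and multiply it by a fixed cut-off function that equals $1$ on $B_R(0)$. This gives $F\in C_0^\infty(B_{2R}(0))$ with
\begin{equation}
|\nabla F|\le C\,\frac{\omega(\delta)}\delta,\qquad |F-f(x)|\le C\omega(\delta)\ \text{ on }B_{3\delta}(x),\quad x\in K.\tag{12}
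\end{equation}
The derivative of the cut-off is harmless because $\omega(4R)\le C\omega(\delta)/\delta$.

Let $P$ be the orthogonal projection of $F$ onto the entire functions in $L^2(\C^N,e^{-W})$. The mean value inequality on unit balls gives $|P(z)|=O(|z|^{n/2})$. So $P$ is a polynomial of degree at most $n/2$, and (3) follows from (4) and (11).

\emph{The error.} We use H\"ormander's theorem in the following form \cite[Lemma~4.4.1]{Ho}. Let $\psi$ be smooth on $\C^N$, with $\Lv\psi\ge h$ for a positive continuous function $h$. For every smooth, compactly supported, $\bar\partial$-closed $(0,1)$-form $g$, the equation $\bar\partial v=g$ has a solution with
\begin{equation}
\int|v|^2e^{-\psi}\le2\int|g|^2h^{-1}e^{-\psi}.\tag{13}
\end{equation}
In particular, (13) holds for the solution in $L^2(e^{-\psi})$ that is orthogonal to the entire functions of that space. We localize this estimate by a change of weight, as in \cite{De,BC}.

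Fix $x\in K$. Let $\theta$ be a smooth nondecreasing function with $\theta(s)=s$ for $s\le9R^2$ that is constant for $s\ge16R^2$. Put
\[
\tau(z)=(N+2)\log\big(1+\delta^{-2}\theta(|z-x|^2)\big).
\]
This function is bounded, and it is constant outside $B_{5R}(0)$. Since $d(z)\le|z-x|$,
\[
|\bar\partial\tau|^2+\|\Lv\tau\|\le C_2(\delta+d)^{-2},
\]
with $C_2\ge1$ independent of $x$ and $\delta$. By (10), we can fix $M$ so that $\psi=W-\tau$ satisfies $\Lv\psi\ge8C_2(\delta+d)^{-2}$ on $\overline B_{5R}(0)$. Outside this ball $\Lv\psi=\Lv W>0$.

Put $u=F-P$ and $v=ue^{-\tau}$. The spaces $L^2(e^{-W})$ and $L^2(e^{-\psi})$ contain the same functions, and $ve^{-\psi}=ue^{-W}$. Hence $v$ is orthogonal to the entire functions in $L^2(e^{-\psi})$. The form $\bar\partial v=(\bar\partial F-u\,\bar\partial\tau)e^{-\tau}$ is supported in $\overline B_{5R}(0)$. We apply (13), taking for $h$ the least eigenvalue of $\Lv\psi$. For the finite quantity $J=\int|u|^2e^{-W-\tau}$ we obtain
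\[
J\le\frac1{2C_2}\int|\bar\partial F|^2(\delta+d)^2e^{-W-\tau}+\frac J2 .
\]
By (12) and the inequality $W\ge0$,
\[
J\le C\,\frac{\omega(\delta)^2}{\delta^2}\int_{\C^N}\frac{(\delta+|z-x|)^2}{(1+|z-x|^2/\delta^2)^{N+2}}\le C\,\omega(\delta)^2\delta^{2N}.
\]
On $B_{3\delta}(x)$ we have $W+\tau\le C$. Together with (12), this gives
\[
\int_{B_{3\delta}(x)}|P-f(x)|^2\le C\,\omega(\delta)^2\delta^{2N}.
\]
The mean value inequality yields $|P-f(x)|\le C\omega(\delta)$ on $B_{2\delta}(x)$. Cauchy's inequality then yields $|\nabla P|\le C\omega(\delta)/\delta$ on $\overline B_\delta(x)$. Since $P$ does not depend on $x\in K$, we have proved (1) and (2).

\medskip\noindent\textbf{(b) implies (c).}
In the version without (3), all statements about degrees below are to be omitted.

Let $S_j$ be the set of $f\in H^\alpha(K)$ such that, for every $\delta\in(0,1]$, some polynomial $P$ of degree at most $j\delta^{-\beta}$ satisfies
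\[
|P(z)-f(x)|\le j\delta^\alpha\qquad\text{for }x\in K,\ |z-x|\le\delta.
\]
By (b), these sets cover the Banach space $H^\alpha(K)$. The closure of $S_j$ lies in $S_{j+1}$, and $S_j-S_j\subset S_{2j}$. By Baire's theorem, some $S_j$ contains a ball centered at $0$. Consequently, there is $C$ such that for every $g\in H^\alpha(\C^N)$ and every $\delta>0$ some polynomial $P$ satisfies
\begin{equation}
|P-g|\le C[g]_\alpha\,\delta^\alpha\ \text{ on }K_\delta,\qquad \deg P\le C\delta^{-\beta}.\tag{14}
\end{equation}
For $\delta>1$ we always take $P$ to be a constant.

Suppose that a disc with center $a$ and radius $r$ lies in $K_\delta$. Apply (14) to $g(z)=|z-a|^\alpha$. Since $P(a)$ is the mean of $P$ over the boundary circle, we get $r^\alpha\le2C\delta^\alpha$. This proves porosity.

Now take a point outside $K$ and move it to the origin. Put $r=d(0)$. We first construct a polynomial $Q$ with
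\begin{equation}
Q(0)=1,\qquad |Q(z)|\le Cr/|z|\ \text{ on }K_r\setminus\{0\},\qquad \deg Q\le Cr^{-\beta}.\tag{15}
\end{equation}
Put $s_k=2^kr$, $k\ge0$. Apply (14) with $\delta=2s_k$ to
\[
g(z)=\max\big(1-|z|/(2^bs_k),\,0\big).
\]
Here $[g]_\alpha\le(2^bs_k)^{-\alpha}$, and we fix the integer $b\ge1$ so that the error in (14) is at most $1/4$. Note that $B_{s_k}(0)\subset K_{2s_k}$. Divide the polynomial by its value at $0$ and call the result $Q_k$. Then $Q_k(0)=1$, and for $z\in K_{2s_k}$ we have
\[
|Q_k(z)|\le2,\qquad |Q_k(z)|\le\tfrac12\ \text{ if }|z|\ge2^bs_k .
\]
The Schwarz lemma gives $|Q_k(z)|\le1+3|z|/s_k$ for $|z|<s_k$. Also $Q_k\equiv1$ for large $k$. Put $Q=\prod_kQ_k$. Its degree is at most $C\sum s_k^{-\beta}\le Cr^{-\beta}$.

Let $z\in K_r$, and let $j\ge0$ be the least index with $|z|<s_j$. The product of the moduli of the factors with $k\ge j$ is at most $e^6$. The factors with $k<j-b$ have modulus at most $1/2$. At most $b$ factors remain, each of modulus at most $2$. Hence $|Q(z)|\le C2^{-j}\le Cr/|z|$, which proves (15).

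Let $A\ge2$. The functions $g_j(z)=\bar z_j/\max(|z|,r/2)^2$ satisfy $[g_j]_\alpha\le Cr^{-1-\alpha}$, and $\sum z_jg_j=1$ on $K_{r/A}$. Let $P_j$ be the polynomials given by (14) for $g_j$ and $\delta=r/A$. Put
\[
p=\Big(1-\sum_jz_jP_j\Big)Q .
\]
Then $p(0)=1$. On $K_{r/A}$ the first factor has modulus at most $CA^{-\alpha}|z|/r$. By (15), $|p|\le CA^{-\alpha}$ there, with $C$ independent of $A$. We fix $A$ so that $|p|\le1/2$ on $K_{r/A}$.

If $\delta\le1$ and $r\ge A\delta$, then $K_\delta\subset K_{r/A}$ and $\deg p\le C\delta^{-\beta}$. Therefore $0\notin\widehat{K_\delta}$, and $V_{K_\delta}(0)\ge(\log2)/\deg p\ge c\delta^\beta$. This completes the proof of Theorem~3.

\subsection{Proof of Theorem 1}

We verify condition (c) of Theorem~3 for $K=L$. Let $\gamma$ be the arc-length parametrization of $L$, so that
\begin{equation}
|s-s'|/\Lambda\le|\gamma(s)-\gamma(s')|\le|s-s'|.\tag{16}
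\end{equation}
Let $\Delta$ be a disc of radius $r$, and let $\nu<1$. The points of $L$ within distance $r$ of $\Delta$ lie on a subarc of length at most $4\Lambda r$. So $\Delta\cap L_{\nu r}$ is covered by at most $4\Lambda/\nu+1$ closed balls of radius $2\nu r$. For small $\nu$ its area is less than $\pi r^2$. Thus $L$ is porous on complex lines.

It remains to prove (4). Fix $t\in(0,1]$ and put
\[
V=V_{L_t},\qquad \lambda(\delta)=\min_{d(z)\ge\delta}V(z),\qquad \rho=4\Lambda+2 .
\]
We shall compare $\lambda(\delta/2)$ with $\lambda(\delta)$ by means of a local construction.

Let $\delta\ge t$ and $R>0$. Let $z_0$ be a point with $\delta/2\le d(z_0)\le\delta$, and let $\gamma(s_0)$ be a point of $L$ nearest to $z_0$. Denote by $\Gamma$ the subarc of $L$ on which $|s-s_0|\le R\delta$. Denote by $Y$ the union of the closed balls of radius $\rho\delta$ centered at those of the two points $\gamma(s_0\pm R\delta)$ that are defined. A \emph{test function} for $z_0$ is a continuous plurisubharmonic function $w$ on $\C^N$ such that
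\[
w\le0\ \text{ on }\Gamma_t\cup Y,\qquad w\le1\ \text{ on }\Gamma_\delta .
\]

\begin{lem}
If $w$ is a test function for $z_0$, then $V(z_0)\ge w(z_0)\lambda(\delta)$.
\end{lem}

\begin{proof}
The set $\{d<2\delta\}$ is the union of the open sets
\[
U_1=\{\dist(\cdot,\Gamma)<2\delta\},\qquad U_2=\{\dist(\cdot,L\setminus\Gamma)<2\delta\}.
\]
A point of $U_1\cap U_2$ is within $2\delta$ of a point of $\Gamma$ and of a point of $L\setminus\Gamma$. The subarc joining these two points has length at most $4\Lambda\delta$ and contains one of the points $\gamma(s_0\pm R\delta)$. Hence $U_1\cap U_2\subset Y$.

It follows that the function $v$ equal to $\max(w,0)$ on $U_1$ and to $0$ on $U_2$ is well defined and plurisubharmonic. It vanishes on $L_t$ and is at most $1$ on $L_\delta$. Put $u=\max(V,\lambda(\delta)v)$ where $d<\delta$, and $u=V$ elsewhere. Since $\lambda(\delta)v\le V$ where $d=\delta$, the function $u$ is plurisubharmonic on $\C^N$. It has the same growth as $V$ and vanishes on $L_t$. Therefore $u\le V$, and so $\lambda(\delta)v\le V$ on $L_\delta$. Finally, $z_0\in U_1\cap L_\delta$.
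\end{proof}

The next lemma rests on the Stolzenberg--Alexander theorem \cite{Stol,Al}, \cite[Theorem~3.1.1]{Stout}. It states the following. \emph{Let $X\subset\C^n$ be the union of a polynomially convex compact set and a connected compact set of finite length. Then $\widehat X\setminus X$ is either empty or a purely one-dimensional analytic subset of $\C^n\setminus X$.} We combine it with the argument principle, as Stolzenberg and Alexander did (see also \cite{GZ}).

\begin{lem}
There are $R>0$, $\eta\in(0,1/10]$ and $q\in(0,1/2]$, depending only on $\Lambda$, such that for $t\le\eta\delta$ every $z_0$ as above has a test function with $w(z_0)\ge q$.
\end{lem}

\begin{proof}
Put $\rho'=\Lambda(\rho+1)$ and $R=4\Lambda\rho'$. We normalize so that $\delta=1$, $z_0=0$ and $s_0=0$. If the lemma is false, then for each $j$ there is a curve in some $\C^{N_j}$, with constant $\Lambda$, and a number $t\le1/j$ for which no test function has $w(0)\ge1/j$. Let $\gamma_j:I_j\to\C^{N_j}$ parametrize the corresponding subarc. Then $0\in I_j\subset[-R,R]$, $|\gamma_j(0)|\le1$ and $|\gamma_j|\ge1/2$. Extend $\gamma_j$ to $[-R,R]$ by constants.

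\emph{Passage to a limit.} Identify $\C^n$ with the span of the first $n$ basis vectors of $\ell^2$, and let $\pi_n$ be the orthogonal projection onto it. Fix a dense sequence $s_1,s_2,\dots$ in $[-R,R]$. By Gram--Schmidt orthogonalization, we can embed $\C^{N_j}$ in $\ell^2$ by a complex linear isometry so that $\gamma_j(s_i)\in\C^i$ for all $i$. Along a subsequence, the points $\gamma_j(s_i)$ converge for every $i$. Since the $\gamma_j$ are $1$-Lipschitz, they converge uniformly to a map $\gamma$ into $\ell^2$. We may also assume that the intervals $I_j$ converge to an interval $I$. On $I$ the map $\gamma$ satisfies (16) and $|\gamma|\ge1/2$.

If $\pm R\in I$, put $a_\pm=\gamma(\pm R)$. Below, any statement about a point $a_\pm$ that is not defined is to be omitted. By (16), $|a_\pm|\ge R/\Lambda-1>3\rho'$.

\emph{A hyperplane through the origin.} There is a vector $e$ with $|e|\le2$ and $|\langle a_\pm,e\rangle|\ge|a_\pm|$. If both points are defined, take $e=a_+/|a_+|+\zeta a_-/|a_-|$, where $|\zeta|=1$ and $\langle a_+,\zeta a_-\rangle\ge0$. For large $m$ the curve $\pi_m\gamma(I)$ misses $0$, and the vector $\pi_me$ lies in the open set
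\[
\{e'\in\C^m:\ |e'|<3,\ |\langle a_\pm,e'\rangle|>3\rho'\}.
\]
The vectors of $\C^m$ that are orthogonal to some point of the Lipschitz curve $\pi_m\gamma(I)$ form a set of dimension at most $2m-1$. So we can choose $e'$ in the open set above such that $p(z)=\langle z,e'\rangle$ has no zeros on $\gamma(I)$. The function $p$ maps the ball $B_\pm'=\overline B_{\rho'}(a_\pm)$ onto a disc that does not contain $0$.

For $n\ge m$ put
\[
X=\pi_n\gamma(I)\cup\overline B_\rho(\pi_na_+)\cup\overline B_\rho(\pi_na_-)\subset\C^n .
\]
We claim that for large $n$ the function $p=p\circ\pi_n$ has a continuous logarithm on $X$.

Let $\ell(s)$ be a continuous logarithm of $p(\gamma(s))$ on $I$. The maps $\pi_n\gamma$ converge uniformly to $\gamma$. Hence, by (16), the equality $\pi_n\gamma(s)=\pi_n\gamma(s')$ forces $|s-s'|$ to be uniformly small for large $n$. Then $\ell(s)-\ell(s')$ is a small multiple of $2\pi i$, so it is zero. Thus $\ell$ defines a continuous function on $\pi_n\gamma(I)$.

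On the disc $p(B_\pm')$ choose the branch of the logarithm that equals $\ell(\pm R)$ at $p(a_\pm)$. Its value at $p(\gamma(s))$ is $\ell(s)$ whenever $|s\mp R|\le\rho'$, because this part of the curve is connected and lies in $B'_\pm$. For large $n$ the balls $\overline B_\rho(\pi_na_\pm)$ are disjoint and lie in $B_\pm'$. If $\pi_n\gamma(s)$ belongs to one of them, then $|\gamma(s)-a_\pm|\le\rho+1$, and so $|s\mp R|\le\rho'$. The definitions of the logarithm therefore agree, and the claim follows. Fix such an $n$.

\emph{The origin is not in $\widehat X$.} The union of two disjoint closed balls is polynomially convex \cite[\S1.6]{Stout}. So $Z=\widehat X\setminus X$ is empty or purely one-dimensional analytic. The logarithm of $p$ extends holomorphically to a neighborhood $U$ of $X$. Let $\chi$ be a smooth function that vanishes near $X$ and equals $1$ outside a compact subset of $U$. Then $\chi|_Z$ has compact support.

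The zeros of $p$ on $Z$ lie outside $U$ and form a compact analytic set, which is finite. By Stokes' formula on the normalization of $Z$, their number, counted with multiplicities, is the modulus of
\[
\frac1{2\pi i}\int_Zd\chi\wedge\frac{dp}p=-\frac1{2\pi i}\int_Zd(\log p\;d\chi)=0 .
\]
So $p$ has no zeros on $\widehat X$. Since $p(0)=0$, we conclude that $0\notin\widehat X$.

Choose a polynomial $h$ on $\C^n$ with $|h|<1$ on $X$ and $|h(0)|>1$. Put
\[
w=\frac{\log^+|h\circ\pi_n|}{\max\{\log^+|h(z)|:\ |z|\le R+2\}}.
\]
For large $j$, the image under $\pi_n$ of the set $\Gamma_t\cup Y$ of the $j$-th curve lies in the neighborhood $\{|h|<1\}$ of $X$. The set $\Gamma_1$ lies in $\overline B_{R+2}(0)$. Thus the restriction of $w$ to $\C^{N_j}$ is a test function. The number $w(0)$ is positive and independent of $j$, which is a contradiction.
\end{proof}

Lemmas~1 and~2 give
\begin{equation}
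\lambda(\delta/2)\ge q\,\lambda(\delta)\qquad\text{if }t\le\eta\delta .\tag{17}
\end{equation}
Put $D=\diam L$, $\delta_k=2^{2-k}D$ and $A=2/\eta$. The set $L_t$ lies in a closed ball of radius $D+t$ centered at a point $x\in L$. Hence
\begin{equation}
V(z)\ge\log\frac{|z-x|}{D+t}.\tag{18}
\end{equation}
If $t>\eta\delta_0$, then $D+t\le t/\eta$, and (18) gives $V\ge\log2$ where $d\ge At$.

If $t\le\eta\delta_0$, then (18) gives $\lambda(\delta_0)\ge\log2$. Let $k$ be the largest index with $t\le\eta\delta_k$, so that $t/\eta\le\delta_k<At$. Put $\beta=\log_2(1/q)$. By (17), at every point with $d(z)\ge At$ we have
\begin{equation}
V_{L_t}(z)\ge\lambda(\delta_k)\ge q^k\log2=(\delta_k/\delta_0)^\beta\log2\ge c\,t^\beta .\tag{19}
\end{equation}
This is (4), and $\beta$ depends only on $\Lambda$. The first assertion of Theorem~1 now follows from Theorem~3.

\subsection{Curves that are locally close to a segment}

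To prove the two remaining assertions of Theorem~1, we replace Lemma~2 by an explicit construction. Normalize so that $\delta=1$ and $s_0=0$, and let $I\subset[-R,R]$ be the parameter interval of $\Gamma$. Suppose that $R\ge4(\rho+1)$ and that, for a unit vector $e$,
\begin{equation}
|\gamma(s)-\gamma(0)-se|\le\varepsilon\le1,\qquad s\in I.\tag{20}
\end{equation}
Put
\[
S=\gamma(0)+Ie,\qquad \zeta(z)=\langle z-\gamma(0),e\rangle,\qquad \kappa=2(\rho+1)/R^2,
\]
and consider the function
\[
w_0(z)=\dist(z,S)-\kappa\operatorname{Re}\big(\zeta(z)^2\big).
\]
It is plurisubharmonic, because the distance to a segment is convex. Since $|\operatorname{Im}\zeta|\le\dist(\cdot,S)$, we have $w_0\le r+\varepsilon+4\kappa$ on $\Gamma_r$ for $r\le1$. On $Y$ we have $\dist(\cdot,S)\le\rho+1$ and
\[
\operatorname{Re}(\zeta^2)\ge(R-\rho-1)^2-(\rho+1)^2\ge R^2/2,
\]
so $w_0\le0$ there. Finally, $w_0(z_0)\ge\frac12-\varepsilon-\kappa$. Hence $w=w_0-(t+\varepsilon+4\kappa)$ is a test function. If (20) holds for every $z_0$, then Lemma~1 gives, in the original scale,
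\begin{equation}
\lambda(\delta/2)\ge\Big(\frac12-\sigma-\frac t\delta\Big)\lambda(\delta),\qquad \sigma=2\varepsilon+5\kappa.\tag{21}
\end{equation}

We use (21) in place of (17) at those scales $\delta_j$ where $\sigma\le1/10$. The sum of the ratios $t/\delta_j$ over the scales with $t\le\eta\delta_j$ is at most $2\eta\le1/5$. So these ratios change the product of the factors in (21) only by a bounded factor.

Suppose that $\Lambda>1$ is close to $1$. Let $e$ be the direction of the chord of $\Gamma$. By (16),
\[
\int_I|\gamma'-e|^2\,ds\le2|I|(1-1/\Lambda)\le4R(\Lambda-1).
\]
Thus (20) holds with $\varepsilon=2R(\Lambda-1)^{1/2}$. Taking $R=(\Lambda-1)^{-1/6}$, we get $\sigma=O((\Lambda-1)^{1/3})$ at all scales. As in (19), we obtain (4) with
\[
\beta=-\log_2\big(\tfrac12-\sigma\big)=1+O\big((\Lambda-1)^{1/3}\big).
\]

Suppose now that $\gamma'$ is H\"older continuous with exponent $a\in(0,1]$. At scale $\delta$, condition (20) holds with $e=\gamma'(0)$ and $\varepsilon=C\delta^aR^{1+a}$. Taking $R=\delta^{-a/4}$, we get $\sigma\le C\delta^{a/2}$ for all small $\delta$. These numbers are summable over the scales $\delta_j$. At the finitely many remaining scales we use (17). This gives $\lambda(\delta_k)\ge c2^{-k}$, and hence (4) with $\beta=1$. The proof of Theorem~1 is complete.

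\subsection{Proof of Theorem 2}

Wermer's arc \cite{W55} is the image of a plane arc under functions that are continuous on the Riemann sphere and holomorphic off the arc. We use the same idea, and choose the functions by P.~Assouad's method \cite{As} so that they give a snowflake embedding.

Let $E\subset\C$ be the von Koch arc of diameter $1$. It is a quasi-arc, and it carries a measure $\mu$ with $\mu(B_r(x))\asymp r^{1+a}$ for $x\in E$ and $r\le1$. Here $1+a=\log4/\log3$, so $0<a<1$. For $x\in E$ and $r\le1$ let $\mu_{x,r}$ be the restriction of $\mu$ to $B_{r/100}(x)$, normalized to have mass $1$. Put
\[
g_{x,r}(z)=\Big(r\int\frac{d\mu_{x,r}(w)}{z-w}\Big)^3 .
\]
This function is holomorphic off $E$ and vanishes at infinity. Since $\mu_{x,r}(B_t(z))\le C(t/r)^{1+a}$ for all $z$ and $t$, we have
\begin{equation}
\begin{gathered}
|g_{x,r}(z)|\le C\Big(1+\frac{|z-x|}r\Big)^{-3},\\
|g_{x,r}(z)-g_{x,r}(z')|\le C\Big(\frac{|z-z'|}r\Big)^a\Big(1+\frac{|z-x|}r\Big)^{-3},\qquad|z-z'|\le r .
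\end{gathered}\tag{22}
\end{equation}
For the second estimate, split the integral at $|w-z|=2|z-z'|$ when $|z-x|\le3r$, and differentiate it otherwise.

Take a maximal $r/100$-separated subset of $E$. Given $T>10$, divide it into $m=m(T)$ classes, some possibly empty, so that distinct points of one class are at distance at least $Tr$. Let $\Phi_r:\C\to\C^m$ be the map whose $j$-th component is the sum of the $g_{x,r}$ over the $j$-th class. By (22),
\begin{equation}
|\Phi_r|\le C,\qquad|\Phi_r(z)-\Phi_r(z')|\le C\big(|z-z'|/r\big)^a .\tag{23}
\end{equation}

Let $y,y'\in E$ and $r\le|y-y'|\le2r$. Since $E$ is connected, it has a point at distance $r/10$ from $y$. So some point $x$ of the separated set satisfies $0.09r\le|y-x|\le0.11r$. For $w\in B_{r/100}(x)$ we have
\[
\Big|\frac{y-x}{y-w}-1\Big|\le\frac18,\qquad|y'-w|\ge0.88r .
\]
Hence $|g_{x,r}(y)|\ge7^3$ and $|g_{x,r}(y')|\le2^3$. By (22), the other points of the class of $x$ contribute $O(T^{-3})$ at $y$ and at $y'$. Fixing a large $T$, we obtain
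\begin{equation}
|\Phi_r(y)-\Phi_r(y')|\ge1\qquad\text{for }y,y'\in E,\ r\le|y-y'|\le2r .\tag{24}
\end{equation}

Put $b=a/2$. For a large integer $l$ define $F=(F_0,\dots,F_{l-1}):\C\to\C^{ml}$ by
\[
F_i=\sum_{k\ge0,\ k\equiv i\ (\mathrm{mod}\ l)}2^{-kb}\,\Phi_{2^{-k}} .
\]
The series converge uniformly. So $F$ is continuous on the Riemann sphere and holomorphic off $E$.

Let $y,y'\in E$ be distinct, and choose $k\ge0$ with $2^{-k}\le|y-y'|\le2^{1-k}$. By (23), the increment of the $j$-th term between $y$ and $y'$ is at most $C2^{-kb}2^{-|j-k|b}$. By (24), the increment of the $k$-th term is at least $2^{-kb}$. The other terms in the same component have $|j-k|\ge l$. Therefore, for large $l$,
\[
|F(y)-F(y')|\asymp|y-y'|^b,\qquad y,y'\in E .
\]
It follows that $L=F(E)$ is a quasi-arc in $\C^N$, $N=ml$.

By the maximum principle on the sphere, $F(\C\setminus E)\subset\widehat L$. The set $\C\setminus E$ is connected and dense, so $F$ is a non-constant holomorphic map on it. Its image contains a topological disc, which cannot lie in an arc. Hence $\widehat L\ne L$.

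Suppose that all the functions $\bar z_j$ were uniform limits of polynomials on $L$. By the Stone--Weierstrass theorem, the polynomials would be dense in $C(L)$. Evaluation at a point of $\widehat L$ would then extend to a character of $C(L)$, that is, to evaluation at a point of $L$. This would give $\widehat L=L$. The contradiction completes the proof of Theorem~2.

\end{document}
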